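\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\begin{document}

\begin{center}
{\Large\bf Potential-independent bounds on the radiative decay\\ of single charmed baryons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The M1 widths of the ground state charmed baryons have been computed one model at a time, with widely differing results. We derive two-sided bounds that hold for every nonrelativistic three-quark Hamiltonian with spin-independent confinement and spin-spin forces of the colour-magnetic sign. The hyperfine interaction and the photon plane wave are kept to all orders, and no wave function is needed. For given quark moments, the level spacings confine the widths of $\Sigma_c^{*++}\to\Sigma_c^{++}\gamma$, $\Sigma_c^{*0}\to\Sigma_c^0\gamma$ and $\Omega_c^*\to\Omega_c\gamma$ to about $\pm10\%$. The measured strong widths, at their central values, give $56$--$76$ keV for $\Sigma_c^+\to\Lambda_c^+\gamma$ and $157$--$190$ keV for $\Sigma_c^{*+}\to\Lambda_c^+\gamma$. The two $\Xi_c^*\to\Xi_c\gamma$ widths obey a sum rule that is independent of $\Xi_c$--$\Xi_c'$ mixing. We compare the bounds with other models and with lattice QCD.
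\end{abstract}

\section{Introduction}

The masses of all ground state baryons with one charm quark are now known. So are the strong widths of $\Sigma_c$, $\Sigma_c^*$ and $\Xi_c^*$, where a star denotes $J^P=\frac32^+$ \cite{PDG}. Photon emission has been seen from $\Xi_c'$ and $\Omega_c^*$, and more recently from the $P$-wave $\Xi_c$ states \cite{Belle}. None of the M1 widths between ground states has been measured.

Majethiya, Patel and Vinodkumar \cite{MPV} estimated eight of these widths with a Coulomb plus linear potential. They used spin-flavour matrix elements with constituent (cqm) or effective (ecqm) quark masses, so the spatial overlap was in effect set to one. Other estimates come from quark models \cite{Dey,Ivanov,Wang,OPB}, the bag and soliton models \cite{Bag,Kim}, chiral perturbation theory \cite{Cheng,WMZ} and lattice QCD \cite{Bah}. The most refined potential model calculation we know of solves the three-body problem by Gaussian expansion \cite{Peng}. Published widths range from 70 to 373 keV for $\Sigma_c^{*+}\to\Lambda_c^+\gamma$, and from 0.07 to 3 keV for $\Omega_c^*\to\Omega_c\gamma$. A calculation with one potential cannot tell how much of this spread is due to the potential.

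In this paper we treat all potentials at once, and obtain an interval for each of the eight decays of Ref.~\cite{MPV}. The tools are old. They are Eckart's overlap inequality \cite{Eckart} and the dipole sum rule, which Bertlmann and Martin used to bound quarkonium sizes \cite{BM}. The proportionality of isovector photon and pion amplitudes goes back to Ref.~\cite{CGLN}, and is implicit in the quark model couplings of Refs.~\cite{Yan,Cheng}. To our knowledge, the resulting bounds on these decays are new, including the bound on the error of that proportionality.

\section{Methodology}

We consider the Hamiltonians
\begin{equation}\label{H}
H=T+V+\sum_{i<j}v_{ij}\,\vec\sigma_i\cdot\vec\sigma_j,\qquad v_{ij}\ge0 .
\end{equation}
Here $T$ is the nonrelativistic internal kinetic energy, and quark 3 is the charm quark. The real functions $V$ and $v_{ij}$ depend on the three interquark distances and respect the exchange of quarks of equal mass. We take $m_u=m_d$. We require $H$ to be bounded below, with discrete levels and exponentially decaying eigenfunctions. The Coulomb plus linear potential is included, with any non-negative smearing of the contact term. So are three-body confining forces. The orbital angular momentum $L$ and the quark spin $S$ are separately conserved, and the ground state baryons have $L=0$.

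Let $|i\rangle$ be the spin state with quark $i$ down and the other two up. The $S_z=\frac12$ states are
\[
\chi=\frac{|1\rangle+|2\rangle+|3\rangle}{\sqrt3}\quad(S=\tfrac32),\qquad
u_i=\frac{2|i\rangle-|j\rangle-|l\rangle}{\sqrt6}\quad(S=\tfrac12),
\]
where $\{i,j,l\}=\{1,2,3\}$. The unit vectors $u_i$ span a plane, with $u_i\cdot u_j=-\frac12$ for $i\ne j$ and $\sum_iu_i=0$. From $\sigma_{iz}=1-2|i\rangle\langle i|$ we get
\begin{equation}\label{spin}
\sigma_{iz}\chi=\tfrac13\chi-\tfrac{2\sqrt2}{3}u_i,\qquad
\sigma_{iz}\big|_{\rm plane}=1-\tfrac43u_iu_i^T .
\end{equation}
Write $\vec\sigma_i\cdot\vec\sigma_j=1-4\Pi_{ij}$, where $\Pi_{ij}$ projects on the pair singlet. Then
\begin{equation}\label{split}
H_{3/2}=h\equiv T+V+\sum_{i<j}v_{ij},\qquad
H_{1/2}=h-U,\qquad U=4\sum_{i<j}v_{ij}\Pi_{ij}\ge0 .
\end{equation}

The spin-$\frac32$ baryon is $\phi\chi$, where $\phi$ is the ground state of $h$, with energy $E^*$. A spin-$\frac12$ baryon is a function $\Psi$ with values in the plane, so all configuration mixing is retained. When $m_1=m_2$, the $L=0$, $S=\frac12$ states form two sectors, even and odd under the exchange $1\leftrightarrow2$ of positions and spins. The $\Sigma_c$ and $\Omega_c$ are the lowest even states, and $\Lambda_c$ is the lowest odd state.

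All our estimates use one identity. If $H\Psi=E\Psi$ and $F$ is a real function of the positions, then $\frac12[F,[H,F]]=\sum_j|\nabla_jF|^2/2m_j$ gives
\begin{equation}\label{id}
\langle F\Psi|H-E|F\Psi\rangle=D_\Psi(F)\equiv\sum_j\frac{\langle|\nabla_jF|^2\rangle_\Psi}{2m_j}.
\end{equation}
Let $\vec r_i$ be the position of quark $i$ relative to the centre of mass, and put $1/\bar m_i=1/m_i-1/M$ with $M=\sum_jm_j$. For a function of $\vec r_i$ alone, $D_\Psi(F)=\langle|\nabla F|^2\rangle_\Psi/2\bar m_i$.

Suppose that the $L=1$ levels with the same $S$ lie at least $\omega_\Psi$ above $\Psi$. Taking for $F$ the components of $\vec r_i$ gives the dipole bound
\begin{equation}\label{trk}
\langle r_i^2\rangle_\Psi\le\frac{3}{2\bar m_i\omega_\Psi}.
\end{equation}
We also use $|j_0'(z)|=|j_1(z)|\le z/3$ and its integral,
\begin{equation}\label{lip}
|j_0(kr)-j_0(qr)|\le\tfrac16|k^2-q^2|\,r^2 .
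\end{equation}

The potential enters the results only through the hyperfine splittings and through lower limits on the following spacings.
\begin{center}\small
\begin{tabular}{llll}
\hline
&Spacing&At least (MeV)&Basis\\
\hline
$\Delta$&$\Lambda_c$ to the next level of its sector&480&$\Lambda_c(2765)$\\
$\Delta$&$\Sigma_c$ or $\Omega_c$ to the next level of its sector&400&478, 508 in \cite{Peng}\\
$\omega$&$\phi$ to any excited level of $h$&250&$\Sigma_c(2800)$, \cite{Peng}\\
$\omega_0$&$\Lambda_c$ to the $L=1$, $S=\frac12$, $I=0$ levels&305&$\Lambda_c(2595)$\\
$\omega_1$&$\Lambda_c$ to the $L=1$, $S=\frac12$, $I=1$ levels&450&$\Sigma_c(2800)$, \cite{Peng}\\
$\omega_\Xi$&$\Xi_c$ to the $L=1$, $S=\frac12$ levels&320&$\Xi_c(2790)$\\
\hline
\end{tabular}
\end{center}
These limits are hypotheses on $H$. They rest on the usual assignments of the observed states, except that the radial spacings of $\Sigma_c$ and $\Omega_c$ have not been measured. The formulas below accept any other values.

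For numerical work we use the baryon data of Ref.~\cite{PDG} and $m_{u,d},m_s,m_c=336,510,1560$ MeV. The quark moments, in nuclear magnetons, are
\begin{equation}\label{mom}
\mu_u=1.852,\qquad\mu_d=-0.972,\qquad\mu_s=-0.613,\qquad\mu_c=0.40 .
\end{equation}
The inequalities hold for any constant moments, including those built from effective masses. All our numbers follow from the closed formulas by hand.

\section{Radiative decay of single charmed baryons}

The photon couples to the convection current and the spin of each quark. Between rotationally invariant wave functions, the convection current is parallel to the photon momentum $\vec k$ and does not radiate. For the same reason $e^{-i\vec k\cdot\vec r_i}$ can be replaced by $j_0(kr_i)$. The decay is therefore pure M1, with width
\begin{equation}\label{width}
\Gamma_\gamma=C\mu_{fi}^2,\qquad
C=\frac{2}{2J+1}\,\frac{\alpha k^3}{m_p^2}\Big(1-\frac{k}{M_B}\Big),\qquad
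\mu_{fi}=\Big\langle f\Big|\sum_i\mu_i\sigma_{iz}j_0(kr_i)\Big|i\Big\rangle .
\end{equation}
Both states have $S_z=\frac12$, and $J$ and $M_B$ refer to the initial baryon. The last factor in $C$ is the recoil correction to the density of states. For $J=\frac32$, Eq.~(\ref{spin}) gives
\begin{equation}\label{A}
\mu_{fi}=-\tfrac{2\sqrt2}{3}A,\qquad A=\sum_i\mu_iA_i(k),\qquad A_i(k)=\langle\Psi|j_0(kr_i)\,u_i\,\phi\rangle .
\end{equation}

\subsection{Bounds from the mass spectrum}

Let $m_1=m_2$ and $\bar\mu=(\mu_1+\mu_2)/2$. By exchange symmetry, the moments in $A$ can be replaced by
\[
\nu=(\bar\mu,\bar\mu,\mu_3)\quad\text{for }\Psi=\Sigma_c,\Omega_c,\qquad
\nu=\tfrac12(\mu_1-\mu_2)(1,-1,0)\quad\text{for }\Psi=\Lambda_c .
\]
Let $\delta=E^*-E_\Psi<\Delta$ be the hyperfine splitting, and define
\[
\epsilon_i=\frac{k^2}{4\bar m_i\omega},\qquad b=\sum_i|\nu_i|\epsilon_i,\qquad \gamma_i=\langle j_0(kr_i)\rangle_\phi .
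\]
Our first result is that $1-\epsilon_i\le\gamma_i\le1$ and
\begin{equation}\label{main}
\boxed{\;\Big(1-\frac\delta\Delta\Big)\bar G^2-\frac{4\omega}{3\Delta}\,b^2\;\le\;A^2\;\le\;\bar G^2+\frac43\,b^2\;}
\end{equation}
Here $\bar G=|\bar\mu\gamma_1-\mu_3\gamma_3|$ for $\Sigma_c$ and $\Omega_c$, and $\bar G=\frac{\sqrt3}2|\mu_1-\mu_2|\gamma_1$ for $\Lambda_c$.

To prove this, put $G=\sum_i\nu_ij_0(kr_i)u_i$. Then $G\phi$ lies in the sector of $\Psi$, and $A=\langle\Psi|G\phi\rangle$. Since $\gamma_1=\gamma_2$, the mean $\langle G\rangle_\phi$ has length $\bar G$. The range of $\gamma_i$ follows from Eqs.~(\ref{trk}) and (\ref{lip}).

Let $K$ be the sum of $D_\phi$ over the two components of $G$. The triangle inequality, $|j_1(z)|\le z/3$ and Eq.~(\ref{trk}) give
\begin{equation}\label{K}
\sqrt K\le\sum_i|\nu_i|\frac{k^2}{3}\sqrt{\frac{\langle r_i^2\rangle_\phi}{2\bar m_i}}\le\sqrt{\frac{4\omega}{3}}\;b .
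\end{equation}
Each component of $(G-\langle G\rangle_\phi)\phi$ is orthogonal to $\phi$. Equation~(\ref{id}) then implies
\[
\bar G^2\le\|G\phi\|^2\le\bar G^2+K/\omega .
\]
Together with $A^2\le\|G\phi\|^2$, this proves the upper bound.

For the lower bound, Eqs.~(\ref{split}) and (\ref{id}) give
\[
\langle G\phi|H_{1/2}-E^*|G\phi\rangle=K-\langle G\phi|U|G\phi\rangle\le K .
\]
Only here does the sign of the spin-spin force enter. On the other hand, $H_{1/2}-E^*$ equals $-\delta$ on $\Psi$ and is at least $\Delta-\delta$ on the rest of the sector. Hence
\[
-\delta A^2+(\Delta-\delta)\big(\|G\phi\|^2-A^2\big)\le K .
\]
Solving for $A^2$ and using Eq.~(\ref{K}) completes the proof.

For $\Lambda_c$ there is also a ceiling that needs no level spacing. With $g_i=j_0(kr_i)$ we have $|G|^2=\nu_1^2(g_1^2+g_2^2+g_1g_2)\le3\nu_1^2$, so
\begin{equation}\label{ceil}
A^2\le\tfrac34(\mu_u-\mu_d)^2 .
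\end{equation}

No argument that uses only $U\ge0$ and the two spacings can improve the factor $1-\delta/\Delta$. To see this, take a two-level system with $h-U={\rm diag}(0,\Delta)$. Let $U$ be a large multiple of the projector on $(-\sin\theta,\cos\theta)$. In the limit, $\phi=(\cos\theta,\sin\theta)$ and $\delta=\Delta\sin^2\theta$. The squared overlap is then exactly $1-\delta/\Delta$.

Numerically, $(\epsilon_1,\epsilon_3)=(0.0103,0.0008)$ for $\Sigma_c^*\to\Sigma_c\gamma$ and $(0.0077,0.0012)$ for $\Omega_c^*\to\Omega_c\gamma$. The values of $1-\delta/\Delta$ are 0.838 and 0.823. The resulting widths are listed in Table~\ref{tab}. For $\Sigma_c^{*+}\to\Lambda_c^+\gamma$ the splitting is large, and the masses alone give only 82--216 keV. We narrow this interval in Section~\ref{pion}.

\subsection{Bounds from the magnetic moments}

The light quark moments can be eliminated in favour of the magnetic moment $\mu_B$ of $B=\Sigma_c$ or $\Omega_c$. Let $p=\|u_3\cdot\Psi\|^2$ be the probability that the light quarks have spin 1, and let $O=\langle\Psi|u_3\phi\rangle$. Equations~(\ref{spin}) and (\ref{A}) give
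\[
\mu_B-\mu_c=\tfrac43\,p\,(\bar\mu-\mu_c),\qquad \mu_{fi}^2\big|_{k=0}=\tfrac89(\bar\mu-\mu_c)^2O^2 .
\]
By Eq.~(\ref{main}) at $k=0$ and the Schwarz inequality, $1-\delta/\Delta\le O^2\le p\le1$. Since $\mu_{fi}^2=\frac12(\mu_B-\mu_c)^2O^2/p^2$, the static transition moment obeys
\begin{equation}\label{diag}
\tfrac12\Big(1-\frac\delta\Delta\Big)(\mu_B-\mu_c)^2\;\le\;\mu_{fi}^2\big|_{k=0}\;\le\;\tfrac12\Big(1-\frac\delta\Delta\Big)^{-1}(\mu_B-\mu_c)^2 .
\end{equation}

\subsection{Bounds from the strong widths}\label{pion}

Let the pion couple to the light quarks through $(g/2f)\sum_i\tau_i^a\,\vec\sigma_i\cdot\nabla\pi^a$, with $f=92.1$ MeV. This is the leading nonrelativistic vertex, of the same order as the photon vertex. Define
\[
X(q)=\Big\langle f\Big|\sum_i\tau_{3i}\,\sigma_{iz}\,j_0(qr_i)\Big|i\Big\rangle .
\]
The width for emitting a $\pi^0$ of momentum $q$ and energy $E_\pi$ is
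\begin{equation}\label{pi}
\Gamma_\pi=\frac{2}{2J+1}\,\frac{q^3}{8\pi f^2}\Big(1-\frac{E_\pi}{M_B}\Big)g^2X(q)^2 .
\end{equation}
By isospin symmetry, the same formula holds for $\Sigma_c^{(*)++}\to\Lambda_c^+\pi^+$.

The decays $\Sigma_c^{(*)+}\to\Lambda_c^+\gamma$ are purely isovector, so $\mu_{fi}=\frac12(\mu_u-\mu_d)X(k)$. For any $L=0$ nucleon wave function, $\mu_p-\mu_n=(\mu_u-\mu_d)Z$ and $g_A=gZ$, with the same $Z=\langle p|\sum_i\tau_{3i}\sigma_{iz}|p\rangle$. We assume that the ratio of the two quark couplings is the same in all baryons. Then
\[
\kappa\equiv\frac{\mu_u-\mu_d}{2g}=\frac{\mu_p-\mu_n}{2g_A}=1.845 .
\]

Our second result is
\begin{equation}\label{second}
\boxed{\;\big|\mu_{fi}-\kappa\,gX(q)\big|\le\zeta\,(\mu_u-\mu_d)\,\frac{|k^2-q^2|}{6}\,N\;}
\end{equation}
Here $\zeta=1$ for $\Sigma_c$ and $\zeta=2\sqrt2/3$ for $\Sigma_c^*$. With $m=m_{u,d}$ and $\beta=m_c/M$, the constant $N$ is given by
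\begin{equation}\label{N}
N^2=(R_\rho+R_\lambda)^2+\frac{R_\rho+\beta R_\lambda}{m\Delta},\qquad
R_\rho=\frac{3}{4m\omega_1},\qquad R_\lambda=\frac{3\beta}{4m\omega_0},
\end{equation}
where $\Delta$ is the spacing in the $\Lambda_c$ sector.

For the proof, let $\Psi$ be the $\Lambda_c$ state. Put $d_i=j_0(kr_i)-j_0(qr_i)$ and $w=(r_1^2+r_2^2)/2$. The difference $X(k)-X(q)$ is the matrix element of $\sigma_{1z}d_1-\sigma_{2z}d_2$. By Eq.~(\ref{spin}), the part of $\sigma_{iz}$ that connects the two spin spaces has norm $\zeta$. Equation~(\ref{lip}) and the Schwarz inequality therefore give
\[
|X(k)-X(q)|\le\zeta\,\big\|(|d_1|+|d_2|)\Psi\big\|\le\tfrac13\zeta\,|k^2-q^2|\,\|w\Psi\| .
\]
It remains to show that $\|w\Psi\|\le N$. In the coordinates $\vec\rho=\vec r_1-\vec r_2$ and $\vec\lambda=\frac12(\vec r_1+\vec r_2)-\vec r_3$,
\[
T=\frac{p_\rho^2}{m}+\frac{p_\lambda^2}{4m\beta},\qquad w=\frac{\rho^2}{4}+\beta^2\lambda^2 .
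\]
The states $\vec\rho\,\Psi$ and $\vec\lambda\,\Psi$ have $L=1$, with isospin 1 and 0 respectively. Equation~(\ref{id}) then gives $\langle\rho^2\rangle/4\le R_\rho$ and $\beta^2\langle\lambda^2\rangle\le R_\lambda$, so $\langle w\rangle\le R_\rho+R_\lambda$. The state $(w-\langle w\rangle)\Psi$ lies in the $\Lambda_c$ sector and is orthogonal to $\Psi$. Applying Eq.~(\ref{id}) once more,
\[
\Delta\big(\langle w^2\rangle-\langle w\rangle^2\big)\le D_\Psi(w)=\frac{\langle\rho^2\rangle/4+\beta^3\langle\lambda^2\rangle}{m}\le\frac{R_\rho+\beta R_\lambda}{m}.
\]
Thus $\langle w^2\rangle\le N^2$, which proves Eq.~(\ref{second}). The argument does not use the sign of $v_{ij}$.

The remainder is small because $k^2-q^2\approx m_\pi^2$. Our inputs give $R_\rho=4.96$, $R_\lambda=5.11$ and $N<12.5$, all in GeV$^{-2}$. The widths of $\Sigma_c^{++}$ and $\Sigma_c^{*++}$ are 1.89 and 14.78 MeV, at $q=89.4$ and 176.7 MeV. Equation~(\ref{pi}) gives $|gX|=0.777$ and 1.120. Hence
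\begin{equation}
|\mu_{\Sigma_c^+\to\Lambda_c^+}|=1.434\pm0.105,\qquad
|\mu_{\Sigma_c^{*+}\to\Lambda_c^+}|=2.067\pm0.096 .
\end{equation}
The $\pm$ terms are strict limits for the stated inputs. The central values correspond to widths of 66 and 173 keV, and do not depend on Eq.~(\ref{mom}).

\subsection{The decays $\Xi_c^*\to\Xi_c\gamma$}

Now quark 1 is $u$ or $d$, quark 2 is $s$, and there is no exchange symmetry. Put $\eta=A_3(0)$, the amplitude for flipping the charm spin. When the spatial wave functions are equal, $|\eta|$ is the sine of the $\Xi_c$--$\Xi_c'$ mixing angle.

Since $\sum_iu_i=0$, we have $A_2(0)=-A_1(0)-\eta$. Inserting this in Eq.~(\ref{A}) gives the identity
\begin{align}
A&=(\mu_1-\mu_s)A_1(q)+(\mu_c-\mu_s)\,\eta+\mathcal R,\label{xi}\\
\mathcal R&=\mu_1[A_1(k)-A_1(q)]+\mu_s[A_1(q)-A_1(0)]\nonumber\\
&\qquad+\mu_s[A_2(k)-A_2(0)]+\mu_c[A_3(k)-A_3(0)] .\nonumber
\end{align}
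Equations~(\ref{trk}) and (\ref{lip}) bound every bracket:
\begin{equation}\label{br}
|A_i(k)-A_i(q)|\le\frac{|k^2-q^2|}{6}\,\|r_i\Psi\|\,\|r_i\phi\|\le\frac{|k^2-q^2|}{4\bar m_i\sqrt{\omega\,\omega_\Xi}} .
\end{equation}
The coefficients of $|k^2-q^2|$ are 2.26, 1.37 and 0.20 GeV$^{-2}$ for $i=1,2,3$.

The $\Xi_c^{*0}$ width is 2.35 MeV, at $q\simeq108$ MeV. Summed over the pion charges, it equals three times Eq.~(\ref{pi}), with $|X|=\frac{2\sqrt2}3|A_1|$. Using $g=(\mu_u-\mu_d)/2\kappa=0.765$, we find $A_1(q)=0.74$ for a suitable phase of $\Psi$. The charged and neutral amplitudes are then
\begin{equation}\label{xinum}
A^+=1.824+1.013\,\eta\pm0.118,\qquad A^0=-0.266+1.013\,\eta\pm0.081 .
\end{equation}
The mixing cancels in their difference. Neglecting the 1.5 MeV between the two photon energies, Eqs.~(\ref{A}) and (\ref{br}) give the sum rule
\begin{equation}\label{sum}
A^+-A^0=(\mu_u-\mu_d)A_1(k)=2.09\pm0.12,\qquad |A^{+,0}|=\sqrt{9\Gamma_\gamma^{+,0}/8C}\, .
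\end{equation}

Our inequalities do not fix $\eta$. For Table~\ref{tab} we assume $|\eta|\le0.15$, which covers the mixing angles of about $4^\circ$ and $8^\circ$ estimated from the masses \cite{Franklin,Matsui}. Equation~(\ref{xinum}) applies to any other value.

\begin{table}[t]
\centering\footnotesize
\caption{Radiative widths in keV. ``Static'' means unit overlap, with the moments of Eq.~(\ref{mom}). The present intervals are rounded outwards. Those in the first two rows come from Eq.~(\ref{second}), the next four from Eq.~(\ref{main}), and the last two from Eq.~(\ref{xinum}) with $|\eta|\le0.15$. They do not include the experimental errors of the strong widths, which are $^{+5}_{-10}\%$ for $\Sigma_c$, $^{+2}_{-3}\%$ for $\Sigma_c^*$ and $\pm9\%$ for $\Xi_c^*$.}\label{tab}
\smallskip
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lrrrccrrr}
\hline
Decay&$k$ (MeV)&$C$ (keV)&Static&Present&ecqm/cqm \cite{MPV}&\cite{Wang}&\cite{Bag}&\cite{WMZ}\\
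\hline
$\Sigma_c^+\to\Lambda_c^+$&160.6&32.06&85&56--76&60.6/85.6&80.6&46.1&65.6\\
$\Sigma_c^{*+}\to\Lambda_c^+$&220.3&40.46&215&157--190&154/230&373&126&162\\
$\Sigma_c^{*++}\to\Sigma_c^{++}$&63.6&1.040&1.95&1.59--1.96&1.15/1.71&3.94&0.83&1.20\\
$\Sigma_c^{*+}\to\Sigma_c^{+}$&63.9&1.055&0.0015&0.0009--0.0017&$<10^{-4}$&0.004&0.004&0.04\\
$\Sigma_c^{*0}\to\Sigma_c^{0}$&63.9&1.054&1.76&1.45--1.77&1.12/1.66&3.43&1.08&0.49\\
$\Omega_c^{*0}\to\Omega_c^{0}$&69.8&1.374&1.25&1.02--1.26&2.02/3.13&0.89&1.07&0.32\\
$\Xi_c^{*+}\to\Xi_c^{+}$&171.4&19.53&79&41--77&63.3/96.3&139&44.3&21.6\\
$\Xi_c^{*0}\to\Xi_c^{0}$&169.9&19.02&1.6&0.01--4.3&0.30/0.46&0.0&0.91&1.84\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and discussion}

We have bounded the M1 widths of single charmed baryons for all Hamiltonians of the form (\ref{H}) with the stated level spacings. For given quark moments, no choice of confining or hyperfine potential can lower the unsuppressed $\Sigma_c^*\to\Sigma_c\gamma$ and $\Omega_c^*\to\Omega_c\gamma$ widths by more than 19\% from the static values. None can raise them by more than a fraction of a percent. Larger differences between such models must come from the quark moments or the photon energies. The $\Sigma_c^{*+}\to\Sigma_c^+\gamma$ width is especially sensitive to the moments, because $\bar\mu$ and $\mu_c$ nearly cancel.

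The bounds also serve as a check on individual calculations. For the quark masses of Ref.~\cite{Peng}, the static $\Sigma_c^{*++}$ and $\Sigma_c^{*0}$ widths are 1.71 and 1.30 keV. The values 1.7 and 1.3 keV computed there thus lie at the upper ends of the corresponding intervals. For the quark masses of Ref.~\cite{Wang}, Eqs.~(\ref{ceil}) and (\ref{main}) give ceilings of 219, 2.01 and 1.77 keV for $\Sigma_c^{*+}\to\Lambda_c^+$, $\Sigma_c^{*++}\to\Sigma_c^{++}$ and $\Sigma_c^{*0}\to\Sigma_c^0$. The values 373, 3.94 and 3.43 keV quoted there cannot be reached in our class. Of the two sets in Ref.~\cite{MPV}, the strong widths favour the effective masses for the decays to $\Lambda_c^+$ and $\Xi_c^+$.

A recent lattice calculation gives continuum moments of $-0.746(46)$, $1.32(13)$ and $-0.793(76)$ for $\Omega_c$, $\Sigma_c^{++}$ and $\Sigma_c^0$ \cite{Lan}. With the central values and $\mu_c=0.40$, Eq.~(\ref{diag}) gives dipole-limit widths of 0.74--1.10, 0.36--0.53 and 0.62--0.90 keV for the decays of their spin-$\frac32$ partners. The $\Omega_c^*$ width stays above 0.31 keV for every $\mu_c\ge0$. No model in our class can therefore describe both this lattice moment and the earlier lattice width of 0.074(8) keV \cite{Bah}.

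The lattice $\Sigma_c$ moments are much smaller than Eq.~(\ref{mom}) would predict. The relation $\mu_{\Sigma_c^{++}}-\mu_{\Sigma_c^0}=\frac43p(\mu_u-\mu_d)$, with $p\ge0.838$, turns their central values into $\mu_u-\mu_d\le1.892$. Equation~(\ref{ceil}) then limits the $\Sigma_c^{*+}\to\Lambda_c^+\gamma$ width to 97 keV, well below the interval obtained from the strong width. Within our class, these lattice moments and a universal $\kappa$ cannot both be right. A measurement of this branching fraction, which we expect to be about 1\%, would decide between them.

Our results are theorems about potential models, and not about QCD. They omit tensor and spin-orbit forces, relativistic corrections, two-body currents and meson loops. We have also not treated the decays involving $\Xi_c'$. Light baryons indicate the size of the omitted effects. Without the remainder, Eq.~(\ref{second}) reads $\Gamma_\gamma/\Gamma_{\pi^0}\simeq6.0\times10^{-3}(k/q)^3$. For $\Delta(1232)\to N\gamma$ this gives a branching fraction of 0.58\%, against the measured 0.55--0.65\% \cite{PDG}. For the ratio of $\Sigma(1385)^0\to\Lambda\gamma$ to $\Lambda\pi^0$ it gives 0.94\%, against $(1.42\pm0.12^{+0.11}_{-0.07})\%$ \cite{CLAS}, a deficit of about 20\% in the amplitude. A measured width outside our intervals would point to such effects, or to different inputs, since no change of the potential could account for it.

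\end{document}
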